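# A short solution of the Kakeya problem for circular arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Héra and Laczkovich proved that an arc of the unit circle of length less than $1.32$ can be moved continuously to any position within a set of arbitrarily small area. Chang and Csörnyei extended this to all lengths less than $\pi$. We give a self-contained one-page proof for all lengths less than $\pi$. A second short argument shows that the statement fails for every closed arc of length at least $\pi$.

## 1. Introduction

We identify the plane with $\mathbb C$ and write $m$ for Lebesgue outer measure. A *motion* is a continuous path $(\rho_t)_{0\le t\le1}$ of orientation-preserving isometries with $\rho_0=\mathrm{id}$. During the motion, a set $E$ *sweeps* the set $\bigcup_t\rho_t(E)$. Following [CHL], $E$ has the *strong Kakeya property* if, for every orientation-preserving isometry $\rho$ and every $\varepsilon>0$, there is a motion with $\rho_1=\rho$ during which $E$ sweeps area less than $\varepsilon$. Arcs include their endpoints. By scaling, we take all circles to have radius $1$.

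### Previous results

Line segments have the strong Kakeya property, by Besicovitch's theorem [B] and Pál joins. Cunningham [C, p. 591] asked whether circular arcs have it.

- Héra and Laczkovich [HL] proved that arcs of length less than $1.32$ do. Their proof adapts Cunningham's sprouting construction and takes about thirty pages.
- Chang and Csörnyei [CC] proved it for arcs of length less than $\pi$, and for the union of such an arc with its antipodal arc. They deduce this from a general theorem on rectifiable sets, proved by an iterated Venetian blind construction. This is the simplest earlier proof that I know.
- Joseph, Keleti, Kökényesi, Máthé and Schmidt [JKKMS] recently proved, using a theorem of [CC], that a circle with two antipodal points removed has the property.

Whether every proper arc has the property was asked in [HL] and [CHL], and is listed as open in [LM].

### What is new

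The main contribution is a much simpler proof of the following theorem, which contains the main theorem of [HL].

**Theorem 1.** *Every arc of radius $1$ and length $\alpha<\pi$ has the strong Kakeya property.*

The proof uses four elementary ideas from earlier work. The first appears in both [HL] and [CC], and the others in [CC, §2].

1. Sliding an arc along its own circle costs no area.
2. Translating a short arc along a tangent direction costs very little area.
3. A translation can be approximated by a fine zigzag.
4. A small perturbation of a motion increases the swept area only slightly.

The new ingredient is the choice of zigzag. In [CC], a Venetian blind is built from successive zigzags and has both good and bad segments. The whole construction must then be repeated on the bad segments until their total length is negligible. The proof in [HL] likewise needs a second iteration, to handle the rotations that sprouting leaves over.

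Here we let the arc grow at *either* end. One direction of the zigzag extends one end, and the other direction extends the other end. Thus there are no bad segments and no second iteration. What remains is a single induction, in which the length of the path is given by an exact telescoping identity. I do not reprove the general theorem of [CC] or the result of [JKKMS].

The second contribution shows that the range in Theorem 1 is optimal. To my knowledge this result is new. Let $D(P)$ denote the open unit disc with centre $P$.

**Theorem 2.** *Let $c:[0,1]\to\mathbb C$ be a continuous path from $P$ to $Q$. Suppose that, for every $t$ and every unit vector $u$, the set $W$ contains at least one of the two points $c(t)\pm u$. Then*
$$m(W)\ \ge\ m\big(D(P)\setminus D(Q)\big).$$

**Corollary 3.** *A circular arc has the strong Kakeya property if and only if it is shorter than a half circle.*

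The proofs of Theorems 1 and 2 are independent of each other and use no result from the cited papers.

## 2. Proof of Theorem 1

Let $P$ and $Q$ be the centres of the circles containing the initial and final positions of the arc. If $P=Q$, we rotate about $P$ and sweep zero area. So let $d=|P-Q|>0$. Put $\delta=\alpha/n$, where $n$ is an integer so large that $\alpha+\delta<\pi$.

A vector or oriented segment has *direction* $\theta$ if it points along $e^{i\theta}$. We write $|s|$ for the length of a segment $s$. For $a\le b$ let
$$\Gamma[a,b]=\{ie^{i\theta}:a\le\theta\le b\}.$$
This is an arc of the unit circle, and its tangent at $ie^{i\theta}$ is parallel to $e^{i\theta}$. If we translate it so that its centre runs along $s$, it sweeps the Minkowski sum $s+\Gamma[a,b]$.

If $s$ has direction $\theta$, then
$$m\big(s+\Gamma[\theta-\delta,\theta]\big)=m\big(s+\Gamma[\theta,\theta+\delta]\big)=(1-\cos\delta)\,|s|\le\tfrac12\delta^2|s|. \tag{1}$$
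Indeed, we may assume $\theta=0$. Each of the two arcs then has exactly one point at each height in $[\cos\delta,1]$, so (1) is Cavalieri's principle.

**The construction.** A *$k$-path* is a polygonal path from $P$ to $Q$ in which every edge $s$ is labelled by an interval $[a_s,b_s]$ such that
$$b_s-a_s=k\delta,\qquad\text{and $s$ has direction $a_s$ or $b_s$.}$$
Its *trace* is the compact set $\bigcup_s\big(s+\Gamma[a_s,b_s]\big)$. For $k=0,1,\dots,n$ we construct a $k$-path, with length $\ell_k$ and trace $T_k$.

The $0$-path is the segment $PQ$, labelled $[\theta,\theta]$, where $\theta$ is its direction. Thus $\ell_0=d$ and $m(T_0)=0$.

Suppose the $k$-path has been constructed, where $k<n$. Let $s$ be one of its edges, with label $[a,b]$. The direction of $s$ lies strictly between $a-\delta$ and $b+\delta$, and these two numbers differ by $(k+2)\delta\le\alpha+\delta<\pi$. Hence the displacement vector of $s$ equals $v+w$, where $v$ has direction $a-\delta$ and $w$ has direction $b+\delta$. Replace $s$ by the zigzag with the $2N$ consecutive steps
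$$\frac vN,\ \frac wN,\ \dots,\ \frac vN,\ \frac wN,$$
where the large integer $N=N_k$ is chosen below. Label the new edges as follows:

- an edge of direction $a-\delta$ gets the label $[a-\delta,\,b]$;
- an edge of direction $b+\delta$ gets the label $[a,\,b+\delta]$.

Doing this for every edge $s$ produces a $(k+1)$-path.

**The length stays bounded.** Project $s$ and its zigzag onto the direction $(a+b)/2$. The edge $s$ makes the angle $k\delta/2$ with this direction, and every edge of its zigzag makes the angle $(k+2)\delta/2$. Since $s$ and its zigzag have the same endpoints, summing over $s$ gives
$$\ell_{k+1}\cos\frac{(k+2)\delta}{2}=\ell_k\cos\frac{k\delta}{2}.$$
Multiplying by $\cos\frac{(k+1)\delta}2$, we see that $\ell_k\cos\frac{k\delta}2\cos\frac{(k+1)\delta}2$ does not depend on $k$. For $k=0$ it is at most $d$. Therefore, whatever the numbers $N_k$ are,
$$\ell_k\le\frac{d}{\cos^2\frac{\alpha+\delta}2}\qquad(0\le k\le n). \tag{2}$$

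**The area grows by $O(\delta^2)$ at each step.** The arc attached to a new edge consists of the old arc $\Gamma[a,b]$ and an added arc, which is $\Gamma[a-\delta,a]$ or $\Gamma[b,b+\delta]$.

Each added arc is translated along the tangent at one of its endpoints. By (1), the added arcs together sweep area at most $\frac12\delta^2\ell_{k+1}$.

Each zigzag lies within distance $|v|/N$ of the edge it replaces. So the old arcs, translated along the new edges, stay in the closed $r$-neighbourhood of $T_k$, where $r\to0$ as $N\to\infty$. Since $T_k$ is compact, the area of this neighbourhood tends to $m(T_k)$. Choose $N$ so that this area is at most $m(T_k)+\delta^2$. Then
$$m(T_{k+1})\le m(T_k)+\delta^2\big(1+\tfrac12\ell_{k+1}\big).$$
Summing over $k$, and using (2) and $n\delta^2=\alpha^2/n$, we obtain
$$m(T_n)\le\frac{\alpha^2}{n}\left(1+\frac{d}{2\cos^2\frac{\alpha+\alpha/n}2}\right). \tag{3}$$
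Because $\alpha<\pi$, the right-hand side tends to $0$ as $n\to\infty$.

**The motion.** Every arc $\Gamma[a_s,b_s]$ attached to the $n$-path has length $n\delta=\alpha$. Move the centre of the given arc along this path. At the start of each edge $s$, rotate the arc about its centre until it is a translate of $\Gamma[a_s,b_s]$, and then translate it along $s$. On reaching $Q$, rotate it about $Q$ into its final position.

The translations sweep $T_n$. The rotations sweep subsets of finitely many circles, which have area zero. By (3), the total area is less than $\varepsilon$ when $n$ is large. $\blacksquare$

*Remark.* Replacing $\Gamma[a,b]$ by $\Gamma[a,b]\cup(-\Gamma[a,b])$ throughout at most doubles the bound in (1). So the same proof gives the result of [CC] for a pair of antipodal arcs.

## 3. Proof of Theorem 2

The idea is that, at the moment when a point first leaves the moving disc, the antipodal point is touched by the disc for the first time. This pairs the points of $D(P)\setminus D(Q)$ with points outside $D(P)$, and the pairing preserves area.

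**Reduction to a polygonal path.** We may assume $P\ne Q$. Since $m(W)$ is the infimum of the areas of the open sets containing $W$, we may also assume that $W$ is open. The set
$$Z=\{z:\ z+u\notin W\text{ and }z-u\notin W\text{ for some unit vector }u\}$$
is then closed, by compactness of the unit circle. The path $c$ joins $P$ to $Q$ in the open set $\mathbb C\setminus Z$, so some polygonal path does too. We may therefore assume that there are times $0=t_0<\dots<t_J=1$ such that $c$ has constant nonzero velocity on each $[t_{j-1},t_j]$.

**The pairing.** Let $L=D(P)\setminus D(Q)$. For $y\in L$, let $\tau(y)\in(0,1]$ be the first time $t$ at which $|y-c(t)|=1$. Thus $|y-c(t)|<1$ for $t<\tau(y)$. Put
$$F(y)=2c(\tau(y))-y .$$
The points $y$ and $F(y)$ are antipodal on the unit circle with centre $c(\tau(y))$. By hypothesis,
$$F(L\setminus W)\subset W. \tag{4}$$

**$F$ is injective, and $F(L)\cap L=\emptyset$.** For $t<\tau(y)$, the triangle inequality gives
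$$|F(y)-c(t)|\ \ge\ |F(y)-y|-|y-c(t)|\ >\ 2-1=1 .$$
Taking $t=0$ shows that $F(y)\notin D(P)$, so $F(y)\notin L$. The inequality also shows that $\tau(y)$ is the first time $t$ at which $|F(y)-c(t)|=1$. Thus the point $F(y)$ determines $\tau(y)$, and hence determines $y=2c(\tau(y))-F(y)$.

**$F$ preserves area.** For $y\in L$, the condition $\tau(y)>t$ is equivalent to the open condition $\max_{t'\le t}|y-c(t')|<1$. Hence the sets
$$L_j=\{y\in L:\ t_{j-1}<\tau(y)\le t_j\}\qquad(1\le j\le J)$$
form a Borel partition of $L$.

Fix $j$, and choose Cartesian coordinates in which $c$ moves to the right along the horizontal axis during $[t_{j-1},t_j]$. A point $y=(x,h)\in L_j$ lies in $D(c(t_{j-1}))$, so $|h|<1$. It leaves the moving disc through the left half of the boundary, so $c(\tau(y))=(x+\sqrt{1-h^2},\,0)$. Therefore, on $L_j$,
$$F(x,h)=\big(x+2\sqrt{1-h^2},\ -h\big).$$
This formula defines a homeomorphism of the strip $|h|<1$. It translates each horizontal line along itself and then reflects the strip, so it preserves area. Thus $F$ maps each Borel subset of $L_j$ to a Borel set of the same area. Since $F$ is injective on $L$, the same holds for every Borel subset of $L$.

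**Conclusion.** By (4), $W$ contains the disjoint Borel sets $L\cap W$ and $F(L\setminus W)$. Hence
$$m(W)\ge m(L\cap W)+m(L\setminus W)=m(L).\qquad\blacksquare$$

**Proof of Corollary 3.** Arcs of length less than $\pi$ are covered by Theorem 1. An arc of length at least $\pi$ contains at least one point of every antipodal pair of its circle. By Theorem 2, every motion taking its centre from $P$ to $Q\ne P$ sweeps area at least $m(D(P)\setminus D(Q))$. This number is positive and does not depend on the motion. $\blacksquare$

## 4. Further consequences

**Sharpness of Theorem 2.** For $d=|P-Q|\le2$, the lower bound equals
$$2\arcsin(d/2)+d\sqrt{1-d^2/4}=2d+O(d^3).$$
A half circle translated a distance $d$ along its axis of symmetry sweeps area exactly $2d$. So the bound is asymptotically sharp as $d\to0$.

**Deleting one point is not enough.** Chang and Csörnyei [CC, §1] asked whether a circle can be translated within a set of measure zero if only one point may be deleted at each moment. Theorem 2 shows that it cannot, however the deleted point is chosen.

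**Closed connected sets.** By [CHL, Theorem 1.2], a nonempty closed connected set with the strong Kakeya property is a point, a line segment or a circular arc. Corollary 3 completes this classification. Such sets are exactly the points, the line segments and the arcs shorter than a half circle.

**Arbitrary subsets of a circle.** *A subset $A$ of a circle $S$ has the strong Kakeya property if and only if $S\setminus A$ contains two antipodal points.* Sufficiency is [JKKMS, Theorem 1.1], quoted in the introduction, and necessity follows from Theorem 2. The analogous characterization for subsets of a great circle moving on the sphere is proved in [JKKMS], extending Cunningham's result [C] for great-circle arcs.
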